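# On the Acceleration of a Universe–Antiuniverse Pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that a universe created together with an antiuniverse accelerates as a consequence of the null energy condition (NEC). We prove a quantitative version of this statement with no symmetry, no equation of state and no assumed vacuum energy. Let the pair be the future and the past of one event, and let neither matter nor gravitational radiation cross the light cone that bounds the universe. If the NEC holds and the universe contains an anti-trapped surface of area $A$, then every comoving observer in both members of the pair starts with $\ddot a/a\ge 4\pi/A$. Moreover, the invariant integral over the cone of the positive part of $\ddot a/a$ exceeds $2\pi/3$. Both constants are optimal, and the second bound needs no pointwise energy condition. This acceleration is primordial. A counterexample shows that the pair hypothesis does not imply acceleration in the matter era.

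## 1 Introduction

Since the supernova measurements of 1998 [1], cosmic acceleration has usually been attributed to a vacuum energy inserted by hand. One alternative seeks its origin in the creation of the universe together with a time-reversed partner [2–4]. Kumar [3] argued that such a pair, separated by a causal horizon, accelerates whenever the NEC holds. His argument starts from the second null variation of the modular Hamiltonian [5],

$$K_V''=\frac{2\pi\mathcal A}{\hbar}\,T_{kk},\tag{1}$$

where $\mathcal A$ is a transverse area element. It then sets $K_V\propto ER$, with $E$ and $R$ the energy and radius of a comoving region, and reads the null variation as a time derivative. The addendum to [3] makes clear that the conclusion $\ddot R>0$ rests on these identifications, on a Friedmann (FLRW) geometry and on pressureless matter with constant $E$.

The closest rigorous results concern big bangs that are light cones. Ling [6] showed that open FLRW models of this kind begin with the equation of state of a cosmological constant, and noted their universe–antiuniverse interpretation. Ling [7] and Ling and Piubello [8] removed isotropy for matter that is, or tends to, a perfect fluid. These theorems leave the sign and size of the initial density undetermined. To obtain acceleration one has to assume that it is positive and control the shear.

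In this paper we derive the sign and give the optimal lower bound on the size, for an arbitrary stress tensor. We work with smooth metrics, whereas [6–8] allow less regular extensions. The new ingredients are an exact identity for the acceleration on the horizon and an inequality linking it to a surface at any later time.

Several ideas are borrowed. Following anti-trapped surfaces into the past is the method of [9]. Light cones with Minkowskian area growth were analysed in [10], for a different purpose. The relation between null expansion and Gauss curvature is known on the Minkowski and de Sitter cones [11], and Gauss–Bonnet area bounds appear in [12]. We first fix the setting.

### 1.1 The pair and its horizon

Let $(M,g)$ be a smooth, globally hyperbolic, four-dimensional spacetime of signature $(-+++)$, with $\mathrm{Ric}-\frac12Rg=8\pi G\,T$. Any cosmological term is included in $T$.

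Fix an event $O$. The *universe* is $U=I^+(O)$, the *antiuniverse* is $I^-(O)$, and the *horizon* is $N=\partial U$. We assume throughout that $N$ is regular, meaning that no null geodesic from $O$ enters $U$. Normal coordinates $x^a$ at $O$ then cover a neighbourhood of $N$. The generators are $x=r(1,\omega)$ with $\omega\in S^2$. They have tangent $k=\partial_r$, expansion $\theta$ and shear $\sigma$. We write $\gamma$, $d\omega$ and $\Delta$ for the metric, area element and Laplacian of the unit sphere. The measure $r\,dr\,d\omega=d^3x/x^0$ on $N$ is Lorentz invariant.

The *comoving observers* are the timelike geodesics from $O$, with proper time $\tau$ and velocity $u$. Up to its first conjugate point, each has a scale factor and an acceleration,

$$\dot a/a=\tfrac13\,\mathrm{div}\,u,\qquad \alpha=\ddot a/a .$$

In an open FLRW universe these are the usual quantities.

The two universes of [3] are classically disconnected. We make this precise as follows.

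**Definition.** The horizon is *sealed* if $\sigma=0$ on $N$ and $T(k,Y)=0$ for every $Y$ tangent to $N$.

Thus no flux $T_{kk}$, transverse momentum or gravitational radiation crosses $N$.

### 1.2 Anti-trapped surfaces and quantum focusing

Let $B\subset U$ be a compact spacelike hypersurface with boundary $S$, and let $A$ be the area of $S$. By a *ray* we mean a past-directed, outward null geodesic normal to $S$. Let $\vartheta(\lambda)$ be the expansion of the rays at affine parameter $\lambda$. We call $S$ *anti-trapped* if $\vartheta(0)\le0$ everywhere on $S$. In a nearly flat expanding FLRW region, any sphere somewhat larger than the Hubble radius is anti-trapped.

We shall need the rays to form a light-sheet [13]:

> **(LS)** Each ray has $\vartheta\le0$ for as long as it stays in $U\cap\partial J^-(B)$.

The Raychaudhuri equation gives

$$\vartheta(\lambda)\le\vartheta(0)-8\pi G\int_0^\lambda T_{\lambda\lambda}\,d\lambda' .\tag{2}$$

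So (LS) holds for an anti-trapped surface under the NEC. It also tolerates negative energy, provided the right side of (2) stays nonpositive. If one accepts the quantum focusing conjecture [14], the quantum expansion $\Theta=\vartheta+4G\hbar S'_{\rm out}/\mathcal A$ is nonincreasing. Then (LS) holds whenever $\Theta(0)\le4G\hbar S'_{\rm out}/\mathcal A$ along each ray. Our proofs do not use the conjecture.

## 2 Towards a Sharp Bound on the Acceleration

### 2.1 The sign of the modular energy

Near $N$, put

$$X=x^a\partial_a,\qquad s=-g(X,X),\qquad D=\nabla_X .$$

Then $s=\tau^2$ in $U$, while $X=rk$ and $D=r\partial_r$ on $N$. The Gauss lemma gives $X=-\frac12\nabla s$, so

$$\nabla X=1+W,\qquad W\text{ symmetric},\qquad WX=0,\qquad W=O(|x|^2).$$

With the convention $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$,

$$R(Y,Z)X=(\nabla_YW)Z-(\nabla_ZW)Y.\tag{3}$$

Let $w=\mathrm{tr}\,W$. Tracing (3) with $Z=X$ gives

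$$Dw+w+\mathrm{tr}\,W^2+\mathrm{Ric}(X,X)=0.\tag{4}$$

Since $u=X/\tau$, we have $\dot a/a=(3+w)/3\tau$. Differentiating and using (4),

$$3s\,\alpha=Dw+w+\tfrac13w^2=-\Phi,\qquad \Phi:=\mathrm{Ric}(X,X)+\mathrm{tr}\,W^2-\tfrac13w^2.\tag{5}$$

The function $\Phi$ is smooth across $N$.

**Proposition 1.** *At each point of $N\setminus\{O\}$,*

$$\lim\ \tau^2\alpha=-\frac{r^2}{3}\left(8\pi G\,T_{kk}+|\sigma|^2\right)-\frac{(r\theta-2)^2}{18}.\tag{6}$$

*If $N$ is sealed, then $\theta=2/r$ and $\alpha$ extends smoothly to $N\setminus\{O\}$. Under the NEC, $N$ is sealed if and only if $\alpha$ is locally bounded below near $N\setminus\{O\}$.*

*Proof.* On $N$, the map $W$ induces a map $\hat W$ on the screen $X^\perp/X$, with trace $r\theta-2$ and trace-free part $r\sigma$. In a null frame $W$ is block triangular with diagonal blocks $0,\hat W,0$. Hence $w=r\theta-2$ and $\mathrm{tr}\,W^2=r^2|\sigma|^2+\frac12w^2$, and (5) gives (6).

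If $N$ is sealed, (4) becomes $\partial_r(rw)=-\frac{w}{2r}(rw)$. Since $w/r$ is bounded near $O$ and $rw$ vanishes there, $w=0$ on $N$. So $\Phi$ vanishes on $N$, and $\Phi/s$ is smooth away from $O$.

Conversely, assume the NEC. If $\alpha$ is locally bounded below, (6) forces $T_{kk}=0$ and $\sigma=0$. Let $e$ be a unit screen vector, and let $l$ be null and orthogonal to $e$, with $g(k,l)=-1$. The vector $k_\epsilon=k+\epsilon e+\frac12\epsilon^2l$ is null, and

$$0\le T(k_\epsilon,k_\epsilon)=2\epsilon\,T(k,e)+\epsilon^2\big[T(e,e)+T(k,l)\big]+O(\epsilon^3).\tag{7}$$

Therefore $T(k,e)=0$. ∎

Comparing (6) with (1) shows that $K_V''>0$ at a point of the horizon forces $\ddot a/a\to-\infty$ there. This is opposite to the sign proposed in [3]. Under the NEC, acceleration up to the horizon is possible only if the horizon is sealed. We assume from now on that it is.

By continuity, $\mathrm{Ric}(k,k)=0$ for all null $k$ at $O$. Hence

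$$\mathrm{Ric}|_O=3\alpha_0\,g\tag{8}$$

for some real $\alpha_0$, whose sign is so far unknown (compare [7,8,10]). By (5), $\alpha\to\alpha_0$ along every timelike geodesic from $O$, whether directed to the future or to the past.

In $U$ this convergence is uniform. Indeed, $\Psi=\Phi+3\alpha_0s$ vanishes on $N$ and has derivatives of size $O(|x|^2)$. Integrating from $N$ in the $x^0$ direction gives

$$|\Psi|\le c\,|x|^2(x^0-|\vec x|)\le c'|x|\,s .$$

So $\alpha=\alpha_0+O(|x|)$ in $U$.

### 2.2 An identity on the horizon

Let $L$ be null and transverse to $N$, with $g(X,L)=-1$. Define the energy density on the horizon by $\rho=T(X,L)$. Because $N$ is sealed, $\rho$ does not depend on the choice of $L$. By (8), it tends to $3\alpha_0/8\pi G$ at $O$.

**Lemma 2.** *The metric induced on a sealed horizon is $r^2\gamma$. All spacelike 2-planes tangent to $N$ at a given point have the same sectional curvature $\mu$, and*

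$$8\pi G\rho=(D+3)\mu,\qquad 6\alpha=(D+2)(D+3)\mu.\tag{9}$$

*A smooth local cut $r=f(\omega)$, with null normals $X$ and $L$, has expansion along $L$ equal to*

$$\theta_L=\mu-\kappa,\qquad \kappa=f^{-2}(1-\Delta\log f),\tag{10}$$

*where $\kappa$ is its Gauss curvature.*

The proof is in Appendix A and uses no energy condition. The homogeneous solutions $r^{-2}$ and $r^{-3}$ of the second equation in (9) are unbounded at $O$. Therefore

$$\mu(r,\omega)=\frac{6}{r^2}\int_0^r r'\Big(1-\frac{r'}{r}\Big)\,\alpha(r',\omega)\,dr'.\tag{11}$$

The weight is nonnegative and has total mass one. So the curvature of the horizon is an average of the acceleration along the generator.

**Lemma 3.** *If the NEC holds in $U$, then $\alpha\le\alpha_0$ on $N$.*

*Proof.* In $U$, the symmetric map $W$ annihilates the timelike vector $X$, so $\mathrm{tr}\,W^2\ge w^2/3$. By (5), $3\alpha\le-\mathrm{Ric}(X,X)/s$.

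Extend $L$ off $N$ as a null field with $g(X,L)=-1$. Then $X-\frac s2L$ is null, and the NEC gives

$$\mathrm{Ric}(X,X)\ge s\,\mathrm{Ric}(X,L)-O(s^2).$$

Letting $s\to0^+$ yields $3\alpha\le-\mathrm{Ric}(X,L)$ on $N$. For an orthonormal screen basis $e_1,e_2$, Einstein's equation and (7) give

$$\mathrm{Ric}(X,L)=4\pi G\sum_AT(e_A,e_A)\ge-8\pi G\rho .$$

Hence $3\alpha\le8\pi G\rho$. By (9), $8\pi G(D+2)\rho=6\alpha\le16\pi G\rho$, so $D\rho\le0$. Thus $3\alpha\le8\pi G\rho\le3\alpha_0$. ∎

### 2.3 From a later surface back to the horizon

The light-sheet of $S$ ends on $N$ in the cut $N\cap\partial J^-(B)$.

**Lemma 4.** *Under (LS), this cut is a graph $r=f(\omega)$ with $f$ positive and continuous, and*

$$\int f^2\,d\omega\le A,\qquad \int f^2\,\mu(f(\omega),\omega)\,d\omega\ge4\pi.\tag{12}$$

For a smooth cut the reason is short. The light-sheet does not expand, which gives the first inequality and $\theta_L\ge0$. Then (10) gives $\kappa\le\mu$, and the Gauss–Bonnet theorem gives the second inequality. In general the light-sheet has caustics and creases, and Appendix B gives the full proof.

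**Theorem.** *Let the horizon be regular and sealed. Let $S$, of area $A$, bound a compact spacelike hypersurface in $U$. Write $\alpha_+=\max(\alpha,0)$.*

*(i) If $S$ satisfies (LS), then, with no energy condition,*

$$\sup_N\alpha\ge\frac{4\pi}{A},\qquad\int_N\alpha_+\,r\,dr\,d\omega>\frac{2\pi}{3}.\tag{13}$$

*(ii) If the NEC holds in $U$ and $S$ is anti-trapped, then (13) holds. In addition, every comoving observer of the universe and of the antiuniverse has*

$$\boxed{\ \lim_{\tau\to0}\frac{\ddot a}{a}=\alpha_0\ge\frac{4\pi}{A}\ }\tag{14}$$

*and $\ddot a>0$ throughout the part of $U$ in some neighbourhood of $O$.*

*(iii) The constants $4\pi$ and $2\pi/3$ are optimal, even under the hypotheses of (ii).*

*Proof.* By (12), $\mu\ge4\pi/A$ at some point of the cut. Since (11) is an average, $\alpha\ge4\pi/A$ somewhere on that generator. Inserting (11) into (12) gives

$$4\pi\le6\int d\omega\int_0^{f(\omega)}\Big(1-\frac rf\Big)\alpha\,r\,dr<6\int_N\alpha_+\,r\,dr\,d\omega .$$

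This proves (i).

Under the hypotheses of (ii), (LS) follows from (2). Lemma 3 then gives $\alpha_0\ge\sup_N\alpha\ge4\pi/A$. The remaining statements follow from the discussion after (8).

Part (iii) is proved in Appendix C. ∎

In an FLRW universe, (14) reduces to the elementary fact that the density decreases with expansion. The theorem shows that the bound survives arbitrary inhomogeneity between the horizon and $S$. The antiuniverse inherits it through (8), although no reflection symmetry was assumed.

Equivalently, the de Sitter entropy $\pi/G\hbar\alpha_0$ of the initial state is at most the entropy $A/4G\hbar$ of any anti-trapped surface in the universe. The second bound in (13) contains no scale. It shows that the total acceleration on the horizon cannot be made small by postponing or enlarging $S$.

### 2.4 What the pair does not imply

**Proposition 5.** *There is a time-symmetric pair with a regular sealed horizon that obeys the dominant energy condition, contains anti-trapped spheres, and is an open dust FLRW universe with $\ddot a<0$ at all sufficiently late times.*

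*Proof.* Choose $0<a_1<a_2$ and a smooth function $\nu(a)\in[0,1]$ that equals $0$ for $a\le a_1$ and $1$ for $a\ge a_2$. Define an open FLRW metric on $U$ by

$$a\,\frac{d\rho}{da}=-3\nu\rho,\qquad\rho(0)>0,\qquad\dot a^2=1+\frac{8\pi G}{3}\rho a^2,\qquad a(0)=0 .$$

The pressure is $p=(\nu-1)\rho\in[-\rho,0]$, so the dominant energy condition holds.

For $a\le a_1$ this metric is the interior of a light cone in de Sitter space. We may therefore substitute it, and its time reverse, for $I^\pm(O)$ in de Sitter space. The result is smooth and has the same sealed horizon. The equatorial slice through $O$ remains a Cauchy surface, because the slices of constant $\tau$ are Cauchy surfaces of $I^\pm(O)$.

Spheres of constant $\tau$ with areal radius at least $(8\pi G\rho/3)^{-1/2}$ are anti-trapped. For $a\ge a_2$ the matter is dust, and $\ddot a/a=-4\pi G\rho/3<0$. ∎

In the dust era of this example, $T_{kk}>0$ and the energy of each comoving region is constant, yet its radius decelerates. So the conclusion of [3] for the matter era does not follow in general relativity. A bifurcate Killing horizon, as assumed in the addendum to [3], does not help. The same substitution can be made inside the future and past wedges of such a horizon in de Sitter space, leaving the horizon untouched.

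The inequality $T_{kk}>0$ is stable under small, compactly supported changes of the metric in the dust era. Such changes give examples of the theorem that have no symmetry.

Finally, sealing cannot be dropped. The future of any event in the Einstein–de Sitter universe obeys the NEC, has a regular horizon and contains anti-trapped spheres. There $\mathrm{Ric}(u,u)>0$, so $\alpha<0$ by (5).

## 3 Conclusion

We have shown that a classically disconnected pair obeying the NEC must accelerate at birth if the universe ever contains an anti-trapped surface. The rate is at least $4\pi/A$, and the total over the horizon exceeds $2\pi/3$. Homogeneity, dust, constant energy and the relation $K_V\propto ER$ play no part. Compared with [6–8], positivity of the initial density is now a conclusion, with an optimal bound.

The result has two limits. First, sealing is a strong initial condition, although by Proposition 1 it is necessary for acceleration up to the horizon under the NEC. Second, the theorem does not remove the need for dark energy. By (8) and (14), it forces a positive vacuum-like stress at $O$, and by Proposition 5 it says nothing about the present epoch.

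## Appendix

### A. Geometry of a sealed horizon

We prove Lemma 2. Write $R(Y,Z,V,V')=g(R(Y,Z)V,V')$. Let $k,e_1,e_2,l$ be a null frame, parallel along the generators, and set $L=l/r$ and $\nabla_A=\nabla_{e_A}$.

By Proposition 1, $\hat W=0$. Hence $\mathcal L_Xg=2g$ on vectors tangent to $N$. Together with the behaviour at $O$, this gives the induced metric $r^2\gamma$.

*Step 1: the form of $W$.* Put $z_A=W(L,e_A)$, $z=\sum_Az_Ae_A$ and $\beta=W(L,L)$. Identifying vectors with covectors, on $N$ we have

$$W=\beta\,X\otimes X-X\otimes z-z\otimes X.$$

Differentiating $WX=0$ gives

$$(\nabla_LW)(X,\cdot)=-W(L+WL,\cdot).\tag{A1}$$

Using (A1) for the transverse derivative and the displayed form for the tangential ones,

$$(\nabla_XW)(L,e_B)=(D+1)z_B,\qquad(\nabla_LW)(X,e_B)=-z_B,\qquad\sum_A(\nabla_AW)(e_A,e_B)=-3z_B .$$

The divergence is the third expression minus the first two, so $(\mathrm{div}\,W)(e_B)=-(D+3)z_B$. The trace of (3) reads

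$$\mathrm{Ric}(e_B,X)=(\mathrm{div}\,W)(e_B)-e_B(w).$$

On a sealed horizon both $\mathrm{Ric}(e_B,X)$ and $w$ vanish, so $r^3z_B$ is constant along each generator. Since $rz_B=O(r^2)$, we get $z=0$. Thus $W=\beta X\otimes X$ on $N$.

For $Y,Z$ tangent to $N$, it follows that $\nabla_YX=Y$ and $(\nabla_YW)Z=\beta\,g(Y,Z)X$. By (3),

$$R(Y,Z)X=0\qquad(Y,Z\text{ tangent to }N).\tag{A2}$$

So $\mu=R(e_1,e_2,e_2,e_1)$ is unchanged under $e_A\to e_A+c_AX$, and is a function on $N$.

*Step 2: the density.* Put $Q=\sum_AR(X,e_A,e_A,L)$. Einstein's equation gives

$$8\pi G\rho=\tfrac12\sum_A\mathrm{Ric}(e_A,e_A)=\mu-Q.$$

The second Bianchi identity gives

$$D\mu+(\nabla_1R)(e_2,X,e_2,e_1)+(\nabla_2R)(e_1,X,e_1,e_2)=0.$$

By (A2), $R(e_2,X,e_2,e_1)$ vanishes on $N$. Also $\nabla_AX=e_A$, and $\nabla_Ae_B-\delta_{AB}L$ is tangent to $N$. Differentiating along $e_1$ and using (A2) again, only two terms survive:

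$$(\nabla_1R)(e_2,X,e_2,e_1)=-R(e_2,e_1,e_2,e_1)-R(e_2,X,e_2,L)=\mu+R(X,e_2,e_2,L).$$

The same holds with $1\leftrightarrow2$. Therefore

$$(D+2)\mu=-Q,\tag{A3}$$

and $8\pi G\rho=(D+3)\mu$.

*Step 3: the acceleration.* Write $w=s\,w_1$, with $w_1$ smooth away from $O$. Since $Ds=2s$, equation (5) gives $3\alpha=(D+3)w_1$ on $N$.

Next, $L(s)=2$, and (A1) gives $(\nabla_LW)(X,L)=-\beta$. Hence

$$2w_1=\mathrm{tr}\,\nabla_LW=\sum_A(\nabla_LW)(e_A,e_A)+2\beta .$$

By (3),

$$Q=\sum_A\big[(\nabla_AW)(L,e_A)-(\nabla_LW)(e_A,e_A)\big]=-2\beta-(2w_1-2\beta)=-2w_1 .$$

Combined with (A3), this gives $6\alpha=(D+3)(D+2)\mu$.

*Step 4: cuts.* Let $L$ now be the second null normal of a cut. The second fundamental form of the cut along $X$ is the identity, so the Gauss equation reads $\kappa=\mu-\theta_L$. The induced metric is $f^2\gamma$, which gives the formula for $\kappa$ in (10). ∎

### B. The cut without a smoothness assumption

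We prove Lemma 4, using support functions in the manner of [15].

*Step 1: the graph.* The set $J^+(O)\cap J^-(B)$ is compact, and $O\in I^-(B)$. So each generator meets $J^-(B)$ in an interval $0\le r\le f(\omega)$, with $f$ positive and upper semicontinuous.

A point with $r<f(\omega)$ lies in $I^-(B)$. Otherwise the causal curve from it along the generator and on to $B$ would be an unbroken null geodesic, and the generator would enter $U$. Since $I^-(B)$ is open, $f$ is also lower semicontinuous.

Each endpoint $p$ lies on $\partial J^-(B)$. By the standard variational argument [16, §4.5], it is reached by a ray from some $q\in S$ that stays in $\partial J^-(B)$ and has no focal point before $p$. This ray is not a generator of $N$, so it crosses $N$ transversally at $p$.

*Step 2: the area.* Let $P(q)$ be the point where the ray from $q$ meets $N\setminus\{O\}$. By transversality, $P$ is smooth on an open subset of $S$. Let $Z$ be the relatively closed set on which $P(q)\in\partial J^-(B)$. By Step 1, $P(Z)$ is the whole cut.

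On $Z$, the Jacobian of $P$ with respect to $r^2\gamma$ is the area element of the congruence of rays, since displacements along a ray do not affect inner products. By (LS), it is at most $1$. The area formula, applied to $P$ followed by projection to $S^2$, gives $\int f^2d\omega\le|Z|\le A$.

*Step 3: support functions.* Fix $p$, its direction $\omega_p$, and a ray from $q$ that reaches $p$ at parameter $\lambda_p$. Near $q$, bend $S$ into $B$ to obtain a surface $S_\epsilon$, tangent to $S$ at $q$, whose null second fundamental form there is larger by $\epsilon$ times the identity.

The index form of $S$ on fields $V$ vanishing at $\lambda_p$ is nonnegative, and that of $S_\epsilon$ exceeds it by $\epsilon|V(0)|^2$. A focal Jacobi field of $S_\epsilon$ vanishing at or before $\lambda_p$, continued by zero, has index zero. It would therefore have $V(0)=0$, hence $V'(0)=0$, and would vanish identically. So $S_\epsilon$ has no focal point up to and including $p$.

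Let $\vartheta_\epsilon$ be the expansion of the rays of $S_\epsilon$. For fixed $\delta>0$, continuous dependence and (LS) give

$$\lim_{\epsilon\to0}\vartheta_\epsilon(\lambda_p-\delta)=\vartheta(\lambda_p-\delta)\le0 .$$

By the Raychaudhuri equation, $\vartheta_\epsilon'$ is bounded above independently of $\epsilon$. Letting $\delta\to0$, we obtain $\limsup_{\epsilon\to0}\vartheta_\epsilon(\lambda_p)\le0$.

The rays of $S_\epsilon$ lie in $J^-(B)$. Near $p$ they therefore meet $N$ in a smooth cut $r=f_\epsilon(\omega)\le f(\omega)$, with equality at $\omega_p$. The tangent of the ray at $p$ is $-cL$, with $c>0$ independent of $\epsilon$, so $\theta_L=-\vartheta_\epsilon(\lambda_p)/c$. By (10),

$$\liminf_{\epsilon\to0}\Delta\log f_\epsilon(\omega_p)\ge F(\omega_p),\qquad F(\omega):=1-f^2\mu(f(\omega),\omega).\tag{B1}$$

*Step 4: integration.* The function $F$ is continuous. Suppose that $\int F\,d\omega>0$. Choose a smooth $\tilde F<F$ with zero integral, and solve $\Delta v=\tilde F$.

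Let $\omega_p$ be a maximum point of $\log f-v$. It is also a local maximum of $\log f_\epsilon-v$. So $\Delta\log f_\epsilon(\omega_p)\le\tilde F(\omega_p)<F(\omega_p)$ for every $\epsilon$, contradicting (B1). Hence $\int F\,d\omega\le0$, which is the second inequality in (12). ∎

### C. Optimality of the constants

In de Sitter space with Hubble rate $H$, every light cone is regular and sealed, and $\alpha=H^2$. The cone contains round spheres of areal radius $1/H$ with $\vartheta(0)=0$. These give equality in (14) and in the first bound of (13).

For the second bound, fix $\delta>0$. Take a smooth, nonincreasing, compactly supported function $b(r)\ge0$, constant near $r=0$, with $6\int_0^\infty b\,r\,dr=1+\delta$. Define $\mu(r)$ by (11) with $b$ in place of $\alpha$, and set

$$g=-(1-r^2\mu)\,dv^2-2\,dv\,dr+r^2\gamma,\qquad v\in\mathbb R,\quad r\ge0 .$$

Near $r=0$ this is de Sitter space, so the centre is regular. The metric equals a flat metric with time $t=v+r$ plus the nonnegative term $r^2\mu\,dv^2$. Its causal curves are thus causal for the flat metric, and the slices of constant $t$ are Cauchy surfaces.

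The density and the radial and transverse pressures are

$$8\pi G\rho=(D+3)\mu=6\int_0^1y\,b(yr)\,dy,\qquad p_r=-\rho,\qquad p_\perp=-\rho-\tfrac12D\rho .$$

Since $\rho$ is nonincreasing, the NEC holds.

Take $O$ at $v=r=0$. Then $U=\{v>0\}$, and $N=\{v=0\}$ is regular and sealed. The sectional curvature of its round cuts is $\mu$, so $\alpha=b$ on $N$ by (9).

As $r\to\infty$, $r^2\mu\to1+\delta$. Large round spheres with $v>0$ are therefore anti-trapped. Each bounds a spacelike ball in $U$, namely a piece of a slice of constant $t$, smoothed at the centre. Finally,

$$\int_N\alpha_+\,r\,dr\,d\omega=\frac{2\pi}{3}(1+\delta).$$

Since $\delta$ is arbitrary, $2\pi/3$ cannot be increased. ∎

### D. Logical summary

1. A sealed horizon makes $\mu$ an average of $\ddot a/a$ (Lemma 2).
2. A light-sheet from $S$ gives a cut of area at most $A$ on which $\mu$ integrates to at least $4\pi$ (Lemma 4).
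3. Items 1 and 2 give (13), with no energy condition.
4. The NEC places the largest acceleration on $N$ at $O$ (Lemma 3), which gives (14).
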